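\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\OSp}{{\rm OSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Pf}{{\rm Pf}}
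\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Orthosymplectic invariants in odd characteristic]{The second fundamental theorem of invariant theory for the orthosymplectic supergroup in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang found the linear relations among the Brauer diagram invariants of $\OSp(m|2n)$ in characteristic zero. We determine these relations over every field of odd characteristic $p$, in all degrees. There is an explicit combination $z$ of diagrams, built from a character of defect zero, such that $b$ is a relation if and only if $z\ot b$ follows from four relations which hold in characteristic zero. The proof uses a purely odd Grassmannian to reduce the problem to the orthogonal and symplectic groups. We also show that the factor $z$ is essential in small characteristic: if $mn\neq0$ and $p\le m+2n$, with $p\ge5$ or $n=1$, then the relations are not finitely generated.
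\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be an orthosymplectic superspace of superdimension $(m|2n)$. Each Brauer diagram on $2d$ points gives an $\OSp(V)$-invariant linear function on $V^{\ot2d}$, and so there is a linear map $\kappa:B_{2d}^0\to(V^{\ot2d})^*$ on the span of the diagrams. The second fundamental theorem asks for its kernel. In characteristic zero Lehrer and Zhang \cite[Theorem 5.4]{LZ3} proved that
\begin{equation}\label{eq:LZ}
\Ker\kappa=D_0I(m,n),
\end{equation}
where $D_0$ is the diagram with arcs $\{1,2\},\{3,4\},\dots$, and $I(m,n)$ is the sum of the simple ideals of the group algebra of $\Sym_{2d}$ whose partitions contain an $(m+1)\times(2n+1)$ rectangle. Y.~Zhang \cite{Z} showed that the first relations occur in degree $d=(m+1)(n+1)$ and generate all the others, and Coulembier \cite{C} showed that one generator suffices.

In odd characteristic the case $mn=0$ is due to De Concini and Procesi \cite{DP}. For supergroups the closest work is that of Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO}. They found the first degree in which the symmetric group algebra acts unfaithfully on tensor superspace. This degree can be smaller than in characteristic zero, and both fundamental theorems then fail in their usual form.

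This paper determines $\Ker\kappa$ in every odd characteristic $p$ and every degree. We assume $m,n\ge1$ throughout. We exhibit an element $z$, depending only on $m$, $n$ and $p$, and prove two results.

\begin{enumerate}
\item[(A)] A combination $b$ of diagrams lies in $\Ker\kappa$ if and only if $z\ot b$ is a linear combination of reductions modulo $p$ of relations \eqref{eq:LZ}. In fact four specific relations generate all that are needed (Theorem \ref{thm:main}).
\item[(B)] Suppose that $p\le m+2n$, and that $p\ge5$ or $n=1$. Then no finite set of relations generates $\Ker\kappa$. The degrees in which new generators are required have bounded gaps (Theorem \ref{thm:infinite}).
\end{enumerate}

Thus a finite second fundamental theorem always exists if $z$ may be cancelled, and in the range of (B) none exists otherwise. For $p=3$ and $n\ge2$ we obtain (B) only over a ring $\Z/3^e$. We do not examine whether $z$ can be omitted when $p>m+2n$. Statement (B) has no counterpart in characteristic zero, where the diagrams form a noetherian twisted commutative algebra \cite{NSS}; see \cite{G} for failures of noetherianity for polynomial functors in characteristic $p$.

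The reduction in \cite{LZ3} is to the larger group $\GL(V)$, and it divides by $2^dd!$. We reduce instead to the subgroup $\Or(m)\times\Sp(2n)$, whose invariant theory is recalled in \S2. In \S3 we find a summand $P$ of a tensor power of $V$ which is a module of sections over a purely odd Grassmannian. In \S4 we show that, in the presence of $P$, the tautological splitting of $V$ on this Grassmannian is given by Brauer diagrams with $p$-integral coefficients. This yields (A), and in \S5 we combine it with Berezin integration to obtain (B). Tensoring with an object of Steinberg type in order to split sequences is an established device; see for example \cite{BEO}. Invariant integration was applied to orthosymplectic invariants in \cite{LZ2}.

\subsection{Linear superalgebra}
Fix an odd prime $p$, and put $\cO=\Z_{(p)}$ and $\ell=2n$. From now on $V=V_0\oplus V_1$ is a free $\cO$-supermodule of rank $(m|\ell)$ with a homogeneous basis. It carries the even supersymmetric form $(-,-)$ for which the basis of $V_0$ is orthonormal and the basis of $V_1$ is symplectic. We write $T^a=V^{\ot a}$. The symmetric group $\Sym_a$ acts on $T^a$ with the usual signs, and preserves the induced form. Adjoints of endomorphisms of $V$ are written $A^\dag$.

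We use the form to identify $T^a$ with its dual. The form itself then becomes a tensor $c=c_0+c_1$ with $c_i\in V_i\ot V_i$. The projection of $V$ onto $V_i$ is denoted $\pi_i$.

\subsection{The orthosymplectic supergroup}
We regard $\GL(V)$ and its subgroup $G=\OSp(V)$ of isometries as group superschemes over $\cO$. The even subgroup of $G$ is $G_0=\Or(V_0)\times\Sp(V_1)$. Invariants are taken in the scheme-theoretic sense.

\subsection{Diagrams and relations}
For a commutative $\cO$-algebra $R$, let $B_a^b(R)$ be the free $R$-module on the Brauer diagrams from $a$ to $b$. These modules form the Brauer category with parameter $m-2n$, in which $\ot$ is juxtaposition \cite{LZ1}. We omit $R$ when $R=\cO$. There is a tensor functor $F$ sending $a$ to $T^a\ot R$ \cite{LZ2}, and $\kappa_R$ is its restriction to $B_{2d}^0(R)$. Thus $\kappa(D)$ is a permutation of $c^{\ot d}$. For $w\in\Sym_a$, let $D_w\in B_{2a}^0$ be the diagram with arcs $\{i,a+w(i)\}$.

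Bending strands identifies $B_a^b(R)$ with $B_{a+b}^0(R)$. A \emph{relation} of \emph{degree} $(a+b)/2$ is an element of this module which is killed by $F$. The \emph{consequences} of a set of relations are the elements of the tensor ideal which it generates. The following description will be used in \S5.

\begin{lemma}\label{lem:conseq}
The consequences in $B_{2d}^0(R)$ of all relations of degree at most $j$ are spanned by the permutations of the elements $b\ot D$, where $b\in\Ker\kappa_R$ has degree at most $j$ and $D$ is a diagram.
\end{lemma}
\begin{proof}
These spans are stable under permutation and juxtaposition. They are stable under joining two points, because joining two points of $b$ gives a relation of smaller degree. So they define a tensor ideal.
\end{proof}

Let $J=\Ker\kappa_\cO$. By \eqref{eq:LZ}, $J$ consists of those elements of $D_0I(m,n)\subseteq B_{2d}^0(\C)$ whose coefficients lie in $\cO$. Let $J_R$ be the $R$-span of its image in the Brauer category over $R$. This is a tensor ideal contained in $\Ker\kappa_R$.

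\section{Invariant theory for $\Or(V_0)\times\Sp(V_1)$}

\subsection{The two fundamental theorems}
Let $\widehat B_d$ be the free $\cO$-module on the diagrams from $2d$ to $0$ in which each arc has a colour, $0$ or $1$. Put $C_d=(T^{2d})^{G_0}$. Define $\widehat\kappa:\widehat B_d\to C_d$ in the same way as $\kappa$, but with an arc of colour $i$ standing for the form $(\pi_iv,w)$, that is, for $c_i$. For a diagram $D$ let $\widehat D$ be the sum of its $2^d$ colourings. Extending linearly, we have $\widehat\kappa(\widehat b)=\kappa(b)$.

Let $\Det\in\widehat B_{m+1}$ be $\sum_{w\in\Sym_{m+1}}{\rm sgn}(w)D_w$, with all arcs coloured $0$. Let $\Pf\in\widehat B_{n+1}$ be the sum of all diagrams on $2n+2$ points, with all arcs coloured $1$. Because $V_1$ is odd, $\widehat\kappa(\Pf)$ is a Pfaffian.

We use the following theorem of De Concini and Procesi \cite[\S\S5,6]{DP}. Over a field of characteristic different from $2$, the invariants of any number of vectors under $\Or(m)$, or under $\Sp(2n)$, are generated by their inner products. The relations are generated by the minors of size $m+1$, respectively the Pfaffians of size $2n+2$, of the Gram matrix.

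\begin{proposition}\label{prop:classical}
The map $\widehat\kappa:\widehat B_d\to C_d$ is surjective. For every commutative $\cO$-algebra $R$, the kernel of $\widehat B_d\ot R\to T^{2d}\ot R$ is spanned by the permutations of the elements $\Det\ot y$ and $\Pf\ot y$, where $y$ is a coloured diagram.
\end{proposition}
\begin{proof}
Decompose $\widehat B_d$ according to the set of points of colour $0$, and $T^{2d}$ according to the set of even factors. On each piece, $\widehat\kappa$ is the tensor product of the two classical maps. The multilinear part of the theorem just quoted therefore gives both assertions over $\Q$ and over $\Fp$.

Let $N$ be the quotient of $\widehat B_d$ by the listed elements. The map $N\to T^{2d}$ is injective modulo $p$, so it sends a minimal generating set of $N$ to part of a basis. Hence it is a split injection, and it remains injective over $R$. Its image is a direct summand which spans $C_d\ot\Q$, and so equals $C_d$.
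\end{proof}

\subsection{A coincidence in characteristic $p$}
The next lemma rests on the fact that $V_0$ and $V_1$ can have the same superdimension modulo $p$.

\begin{lemma}\label{lem:mu}
Suppose that $m+\ell=p$ and $d\ge1$. There is a linear map $\mu:C_d\to\Fp$ with $\mu(c_0^{\ot d})\neq0$ which vanishes on every permutation of $y\ot c$, for all $y\in C_{d-1}$.
\end{lemma}
\begin{proof}
For a diagram $D$, let $\chi(D)=m^j\in\Fp$, where $j$ is the number of loops formed by gluing $D$ to the reflection of $D_0$. This is the value of $\kappa(D)$ on a fixed tensor when $V$ is replaced by $V_0$. So $\chi$ kills the permutations of $\Det\ot D'$, with colours forgotten. Since $m=-\ell$ in $\Fp$, the same description holds with $V_1$ in place of $V_0$. So $\chi$ also kills the permutations of $\Pf\ot D'$.

For a colouring $y$ of $D$ with $i$ arcs of colour $1$, put $\mu(y)=(-1)^i\chi(D)$. In each of the elements listed in Proposition \ref{prop:classical}, all terms have the same $i$. Hence $\mu$ factors through $C_d$. The two colourings of an arc contribute opposite signs, so $\mu$ kills the permutations of $y\ot c$. Finally $\mu(c_0^{\ot d})=m^d\ne0$.
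\end{proof}

\section{Tensor modules for $\GL(V)$}

\subsection{Some super geometry}\label{ss:geom}
Let $X$ be the Grassmannian of direct summands of $V$ of rank $(0|\ell)$. Over any supercommutative $\cO$-algebra, such a summand is the graph of a map from $V_1$ to $V_0$. Hence $X={\rm Spec}\,\La$, where $\La$ is the exterior algebra over $\cO$ on the entries $\theta_{ij}$ of a generic odd $m\times\ell$ matrix $\theta$. We regard $\theta$ as an even element of $\La\ot\End(V)$ which kills $V_0$. Its graph on $V_1$ is the tautological summand $\cW\subset\La\ot V$.

Put $\xi=\theta-\theta^\dag$ and
\[
s=(1+\xi)(1-\xi^2)^{-1/2}.
\]
This is defined over $\La$, since $\xi$ is nilpotent and $2$ is invertible. We have $s^\dag s=1$ and $s(\La\ot V_1)=\cW$. Let $H\subset\GL(V)$ be the stabiliser of $V_1$. Then $G\cap H=G_0$, and
\[
X=\GL(V)/H=G/G_0,
\]
with $s$ a section of both quotient maps.

Consequently, passing to the fibre at $\theta=0$ is an equivalence from $\GL(V)$-equivariant $\La$-modules to $H$-modules, and from $G$-equivariant $\La$-modules to $G_0$-modules. In both cases the inverse is induction, written $\Ind$, and the two inductions agree on restriction to $G$. As a $\La$-module, $\Ind Y\cong\La\ot Y$. We also have $\Ind(Y\ot T^a)=(\Ind Y)\ot T^a$.

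The orthogonal projection of $\La\ot V$ onto $\cW$ is
\begin{equation}\label{eq:pi}
\pi=s\pi_1s^{-1}=\pi_1+\theta+\theta^\dag+(\text{terms of degree}\ge2).
\end{equation}
For $y\in C_d$, put $\widetilde y=s\cdot y\in\La\ot T^{2d}$. This is the $G$-invariant element with fibre $y$. If $y$ is $G$-invariant then $\widetilde y=1\ot y$. If $y$ comes from a coloured diagram, then $\widetilde y$ is obtained by replacing $\pi_1$ and $\pi_0$ by $\pi$ and $1-\pi$.

\subsection{Cores and Kac modules}
Let $\nu$ be a partition of $a$ which is a $p$-core, that is, which has no hook length divisible by $p$. Let $\chi^\nu$ be its character, of degree $f^\nu$. Then
\[
\ve_\nu=\frac{f^\nu}{a!}\sum_{w\in\Sym_a}\chi^\nu(w)\,w
\]
lies in $\cO\Sym_a$, and is the identity of a block which is a matrix algebra over $\cO$ \cite{JK}. For a free supermodule $U$, the module $\ve_\nu U^{\ot a}$ is therefore a sum of $f^\nu$ copies of a module $S_\nu U$.

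The reduction of $S_\nu U$ modulo $p$ is zero or a simple $\GL(U)$-module. Indeed, over a field the action of $\GL(U)$ on $U^{\ot a}$ is through the Schur superalgebra, which is the full commutant of $\Sym_a$ \cite[\S5]{BK}. This commutant induces all endomorphisms of the multiplicity space of a simple module of defect zero.

Let $\alpha$ and $\beta$ be partitions with at most $m$ and $\ell$ parts respectively, and write $\beta'$ for the conjugate of $\beta$. Put
\[
a_i=\alpha_i+m-i,\qquad b_j=\beta_j+\ell-j,\qquad
\la=(\alpha_1+\ell,\dots,\alpha_m+\ell,\beta'_1,\beta'_2,\dots).
\]
The partition $\alpha$ is a $p$-core if and only if the set $\{a_i\}$ contains $a-p$ whenever it contains $a\ge p$, and likewise for $\beta$. If both are $p$-cores, we write $L_\alpha=S_\alpha V_0$ and $L_\beta=S_{\beta'}V_1$. These have as characters the Schur polynomials $s_\alpha(x_1,\dots,x_m)$ and $s_\beta(y_1,\dots,y_\ell)$.

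\begin{definition}\label{def:adm}
The pair $(\alpha,\beta)$ is \emph{admissible} if $\alpha$ and $\beta$ are $p$-cores, and the integers $a_i+b_j+1$ and $a_i+b_j+2$ are prime to $p$ for all $i,j$.
\end{definition}

Admissible pairs always exist. For every odd $p$ one may take
\begin{equation}\label{eq:steinberg}
a_i=p(m-i),\qquad b_j=p(\ell-j).
\end{equation}
For $p>m+\ell$ one may also take $\alpha=\beta=\varnothing$.

Fix an admissible pair. The hook lengths of $\la$ are those of $\alpha$, those of $\beta$, and the numbers $a_i+b_j+1$. So $\la$ is a $p$-core. Put
\[
r=|\la|,\qquad \ve=\ve_\la,\qquad P=\ve T^r.
\]
The idempotent $\ve$ is self-adjoint, so the form is non-degenerate on $P$ over $\cO$.

We need two facts from \cite{BR}. Over $\Q$, the partitions $\nu$ with $\nu_{m+1}\le\ell$ index the distinct simple summands of the tensor powers of $V$, whose characters are linearly independent. If $\nu$ is built from $\alpha$ and $\beta$ as above, with no condition on $p$, then the corresponding character is
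\begin{equation}\label{eq:BR}
s_\alpha(x)\,s_\beta(y)\prod_{i,j}(x_i+y_j).
\end{equation}

\begin{lemma}\label{lem:kac}
There is an isomorphism of $\GL(V)$-modules $P\cong\Ind P_0$, where $P_0$ is an $H$-module whose restriction to $G_0$ is a sum of $f^\la$ copies of $L_\alpha\ot L_\beta$. In particular $P$ is a $\La$-module.
\end{lemma}
\begin{proof}
It suffices to treat $S=S_\la V$. Grade $S$ by the number of odd tensor factors. The sum of the components above the lowest one is $H$-stable; let $S_0$ be the quotient. By \eqref{eq:BR}, $S_0$ has the character of $(L_\alpha\ot\det^\ell)\ot L_\beta$. The latter is simple modulo $p$, so it is isomorphic to $S_0$ as a module for $\GL(V_0)\times\GL(V_1)$. The factor $\det^\ell$ is trivial on $\Or(V_0)$, since $\ell$ is even.

Frobenius reciprocity gives a map $S\to\Ind S_0$ which is non-zero modulo $p$. It is injective modulo $p$, because $S$ is simple modulo $p$. Both sides have rank $2^{m\ell}\rk S_0$ by \eqref{eq:BR}, so the map is an isomorphism.
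\end{proof}

\begin{lemma}\label{lem:e}
There is an element of $\cO\Sym_{r+1}$ which acts on $P\ot V$ as a self-adjoint idempotent $e$ with image $P\ot_\La\cW$.
\end{lemma}
\begin{proof}
The submodule $N=P\ot_\La\cW$ of $P\ot V=P\ot_\La(\La\ot V)$ is $\Ind(P_0\ot V_1)$. It is a direct summand as an $\cO$-module. By Pieri's rule, the simple summands of $(P\ot V)\ot\Q$ are indexed by the partitions obtained from $\la$ by adding a box to $\alpha$ or to $\beta$. By \eqref{eq:BR}, $N\ot\Q$ is the sum of those of the second kind.

The Jucys--Murphy element $x=\sum_{i\le r}(i,r+1)$ commutes with $\ve$, is self-adjoint, and acts on each summand by the content of the added box. This content is $\ell-m+1+a_i$ for a box added to $\alpha_i$, and $\ell-m-1-b_j$ for a box added to $\beta_j$. The differences $a_i+b_j+2$ are units of $\cO$. By the Chinese remainder theorem, some polynomial $f$ over $\cO$ is $0$ on the first set of contents and $1$ on the second. Take $e=f(x)\ve$.
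\end{proof}

\section{The second fundamental theorem for $\OSp(V)$}

We keep the admissible pair and the notation of the last section. Consider a map between summands of tensor powers of $V$ which are cut out by idempotents of the group algebras. Call it \emph{diagrammatic} if its extension by zero lies in the image of $F$ over $\cO$. The inverse of a diagrammatic automorphism is a polynomial in it, by the Cayley--Hamilton theorem, and so is diagrammatic.

\subsection{The tautological projection}
Let $\La$ act on $P\ot P$ through the first factor. Then $\La\ot\End(V)$ acts on $P\ot P\ot V$.

\begin{proposition}\label{prop:Pi}
The action of $\pi$ on $P\ot P\ot V$ is diagrammatic.
\end{proposition}
\begin{proof}
The adjoints of the operators of $\La$ on $P$ define a second $\La$-module structure on $P$, which we denote $P'$. The submodule $P'\ot_\La\cW^\perp$ of $P\ot V$ is orthogonal to $P\ot_\La\cW$. The two are direct summands of complementary ranks, so each is the annihilator of the other. Since $e$ is self-adjoint, $1-e$ has image $P'\ot_\La\cW^\perp$.

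Put $W=P\ot P'$, a module over $\La\ot\La$, and let $M=\La\ot\La\ot V$. Endomorphisms of $M$ act on $W\ot V=W\ot_{\La\ot\La}M$. Let $\cW_1,\cW_2\subset M$ be the two pull-backs of $\cW$. Modulo the nilpotent augmentation ideal, $\cW_1$ and $\cW_2^\perp$ become $V_1$ and $V_0$. Hence
\[
M=\cW_1\oplus\cW_2^\perp.
\]
Let $q$ be the projection onto $\cW_1$ along $\cW_2^\perp$.

On $W\ot V=P\ot P\ot V$, let $e_1$ be $e$ acting on the first and third factors, and let $e_2$ be $1-e$ acting on the second and third. These are self-adjoint diagrammatic idempotents. Their images $W\ot_{\La\ot\La}\cW_1$ and $W\ot_{\La\ot\La}\cW_2^\perp$ are complementary.

Suppose that $(e_1-e_2)v=0$ modulo $p$. Then $e_1v=e_2v$ lies in both images, and so vanishes. By self-adjointness $v$ is orthogonal to both images, whence $v=0$ modulo $p$. Thus $e_1-e_2$ is invertible. Writing any vector as $e_1u-e_2u$, we see that $q$ acts as $e_1(e_1-e_2)^{-1}$. So the action of $q$ is diagrammatic.

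The action of $q^\dag$ is obtained from that of $q$ by transposing the last strand alone, so it too is diagrammatic. The endomorphism $q+q^\dag-1$ of $M$ is invertible, being congruent to $\pi_1-\pi_0$. Now $\pi$, pulled back to $M$, is the orthogonal projection onto $\cW_1$. So $\pi q=q$ and $q\pi=\pi$, and the latter gives $\pi q^\dag=\pi$. Therefore
\[
\pi=q\,(q+q^\dag-1)^{-1}.
\]
This is the familiar formula for the orthogonal projection onto the range of an idempotent, and it completes the proof.
\end{proof}

\subsection{Four relations}
Put $E=\ve\ot\ve\ot1\in B_{2r+1}^{2r+1}$. The preceding proof produces an element $\Pi=E\Pi E$ of $B_{2r+1}^{2r+1}$ such that $F(\Pi)$ is the action of $\pi$. When further strands are present, let $\Pi_{(i)}$ denote $\Pi$ acting on the first $2r$ strands together with strand $2r+i$.

For a coloured diagram $y$ on $2d$ points, define $\Theta(y)\in B_{2r+2d}^{2r}$ as follows. Start with $\ve\ot\ve$ on the first $2r$ strands. Take the arcs of $y$ in the order of their left ends. For an arc with left end $i$, apply $\Pi_{(i)}$ if its colour is $1$, and $(E-\Pi)_{(i)}$ if its colour is $0$. Finally close the last $2d$ strands by the arcs of $y$. Extend $\Theta$ linearly. Summing over colourings gives
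\begin{equation}\label{eq:sum}
\Theta(\widehat b)=\ve\ot\ve\ot b\qquad(b\in B_{2d}^0).
\end{equation}
By \S\ref{ss:geom} we also have:
\begin{equation}\label{eq:FTheta}
F(\Theta(y)):P\ot P\ot T^{2d}\to P\ot P\ \text{ is the action of }\ \widetilde{\widehat\kappa(y)}.
\end{equation}

Write $\cap$ for the cap on strands $2r+1$ and $2r+2$, and define
\[
\begin{aligned}
\rho_1&=\Pi_{(1)}\Pi_{(2)}-\Pi_{(2)}\Pi_{(1)},&\qquad\rho_3&=\Theta(\Det),\\
\rho_2&=\cap\,\Pi_{(1)}-\cap\,\Pi_{(2)},&\qquad\rho_4&=\Theta(\Pf).
\end{aligned}
\]
Their degrees are $2r+2$, $2r+1$, $2r+m+1$ and $2r+n+1$, in the order of the subscripts.

\begin{lemma}\label{lem:four}
The elements $\rho_1,\dots,\rho_4$ lie in $J$. For every commutative $\cO$-algebra $R$, the map $\Theta$ sends the kernel of $\widehat B_d\ot R\to T^{2d}\ot R$ to consequences of these four relations.
\end{lemma}
\begin{proof}
We have $F(\rho_1)=0$ because $\La$ is supercommutative, and $F(\rho_2)=0$ because $\pi^\dag=\pi$. The other two cases follow from \eqref{eq:FTheta}.

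Modulo $\rho_1$, the operators in the definition of $\Theta(y)$ may be applied in any order. Modulo $\rho_1$ and $\rho_2$, each may therefore be moved to the other end of its arc. So modulo these two relations we have
\[
\Theta(y\sigma)=\Theta(y)\circ(1\ot\sigma),\qquad
\Theta(y\ot y')=\Theta(y')\circ(\Theta(y)\ot1)
\]
for permutations $\sigma$ and coloured diagrams $y,y'$. Now apply Proposition \ref{prop:classical}.
\end{proof}

\subsection{The second fundamental theorem}
Define
\[
z=\sum_{w\in\Sym_r}\chi^\la(w)\,D_w\in B_{2r}^0 .
\]
Up to a unit and a permutation of the points, $z$ is obtained by bending $\ve$. For instance, the choice \eqref{eq:steinberg} gives $r=m\ell+(p-1)\left(\binom m2+\binom\ell2\right)$.

\begin{theorem}\label{thm:main}
Let $R$ be a field of characteristic $p$, or more generally any commutative $\Z_{(p)}$-algebra. For every $d\ge0$ and $b\in B_{2d}^0(R)$, the following are equivalent.
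\begin{enumerate}
\item $\kappa_R(b)=0$.
\item $z\ot b\in J_R$.
\item $z\ot b$ is a consequence of $\rho_1,\rho_2,\rho_3,\rho_4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Then $\widehat b$ lies in the kernel of $\widehat B_d\ot R\to T^{2d}\ot R$. By Lemma \ref{lem:four} and \eqref{eq:sum}, $\ve\ot\ve\ot b$ is a consequence of the four relations. Hence so is $\ve\ot\ve\ot\ve\ot b$. The idempotent $\ve$ is fixed by the duality of the Brauer category. Joining its three copies in a zigzag, by $r$ cups and $r$ caps, therefore gives $\ve\ot b$. Bending gives (3).

By Lemma \ref{lem:four}, (3) implies (2). Assume (2), so that $\kappa_R(z)\ot\kappa_R(b)=0$. The map $F(\ve)$ is a non-zero idempotent, so some coordinate of $\kappa(z)$ is a unit of $\cO$. Hence $\kappa_R(b)=0$.
\end{proof}

\section{Application to small characteristic}

We now show that in small characteristic $\Ker\kappa$ is not finitely generated. The method is to construct invariant tensors $y$ over $\cO$ such that $py=\kappa(b)$ for some $b$. Such a $b$ is a relation modulo $p$, and we test whether it is new by applying Lemma \ref{lem:mu} to $y$.

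\subsection{Berezin integration}
Let $\omega\in\La$ be the product of all the $\theta_{ij}$. The module $\Hom_\cO(\La,\cO)$ is $G$-equivariant and free of rank one over $\La$. Its fibre is dual to $\cO\omega$, on which $G_0$ acts by $\det(V_0)^{-\ell}\det(V_1)^m=1$. By \S\ref{ss:geom} it is isomorphic to $\La$, and so has a $G$-invariant generator. This gives a $G$-invariant map $\int:\La\to\cO$, which we normalise by $\int\omega=1$. For $y\in C_d$ put
\[
\Tr(y)=\left(\textstyle\int\ot\,\id\right)(\widetilde y)\in(T^{2d})^G .
\]

\begin{lemma}\label{lem:transfer}
Let $(\alpha,\beta)$ be admissible. Suppose that $y\in C_d$, viewed as a $G_0$-map $\cO\to T^{2d}$, factors through $L_\alpha\ot L_\beta\ot T^a$ for some $a$. Then $\Tr(y)\in\kappa(B_{2d}^0)$.
\end{lemma}
\begin{proof}
We first show that each $G$-invariant map $\phi:P\ot T^j\to\cO$ is diagrammatic. Extend $\phi$ by zero to $T^{r+j}$. If $\phi\ne0$ then $r+j$ is even, as $-1\in G_0$. By Proposition \ref{prop:classical}, $\phi=\widehat\kappa(u)$ for some $u$. Since $\widetilde\phi=1\ot\phi$, \eqref{eq:FTheta} gives $F(\Theta(u))=\id_{P\ot P}\ot\phi$. Now $\phi$ is the composite
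\[
P\ot T^j\longrightarrow P\ot(P\ot P)\ot T^j\xrightarrow{\ \id_{P\ot P}\ot\phi\ }P\ot P\longrightarrow\cO,
\]
where the outer maps are the copairing and the pairing of $P$. So $\phi$ is diagrammatic. By bending, so is every $G$-map between $P\ot T^a$ and a tensor power of $V$, in either direction.

By Lemma \ref{lem:kac}, $y$ factors through $P_0\ot T^a$. Inducing to $G$, we see that $\Tr(y)$ is a composite of $G$-maps
\[
\cO\longrightarrow\La\longrightarrow P\ot T^a\longrightarrow\La\ot T^{2d}\xrightarrow{\ \int\ot\,\id\ }T^{2d}.
\]
Both $\cO\to P\ot T^a$ and $P\ot T^a\to T^{2d}$ are diagrammatic, and the lemma follows.
\end{proof}

\subsection{Two auxiliary tensors}
Assume from now on that
\begin{equation}\label{eq:range}
p\le m+2n,\qquad\text{and that}\quad p\ge5\ \text{ or }\ n=1 .
\end{equation}
Put $\ell'=\min(\ell,p-1)$ and $m'=p-\ell'$. Then $\ell'$ is even and $1\le m'\le m$. Moreover $\ell'=2$ only if $\ell=2$.

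Write $V=V'\oplus V''$ as an orthogonal sum of submodules spanned by basis vectors, with $V'$ of rank $(m'|\ell')$. Lemma \ref{lem:mu} applies to $V'$. Let $G_0'=\Or(V_0')\times\Sp(V_1')$, acting trivially on $V''$. Let $c'=c_0'+c_1'$ be the tensor of the form on $V'$.

\begin{lemma}\label{lem:x}
There are an admissible pair $(\alpha,\beta)$, an integer $h_1\ge0$ and a tensor $x\in C_{h_1}$ with the following properties.
\begin{enumerate}
\item $px$ factors through $L_\alpha\ot L_\beta\ot T^a$ for some $a$.
\item $\psi_1(x)=1$ for some $G_0'$-invariant map $\psi_1:T^{2h_1}\to\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define partitions $\alpha$, $\gamma$ and $\beta$ by the sets
\[
\begin{aligned}
\{\alpha_i+m-i\}&=\{0,1,\dots,m'-1\}\cup\{p,2p,\dots,(m-m')p\},\\
\{\gamma_j+\ell-j\}&=\{0,1,\dots,\ell'-1\}\cup\{p,2p,\dots,(\ell-\ell')p\},\\
\{\beta_j+\ell-j\}&=\{0,1,\dots,\ell'-2\}\cup\{p+\ell'-2\}\cup\{p,2p,\dots,(\ell-\ell')p\}.
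\end{aligned}
\]
The elements listed in the last line are distinct, since $\ell'=2$ forces $\ell=2$. All three partitions are $p$-cores. The residue of $a_i+b_j$ modulo $p$ lies between $0$ and $(m'-1)+(\ell'-2)=p-3$. So $(\alpha,\beta)$ is admissible.

By Weyl's dimension formula, $\rk L_\beta/\rk L_\gamma$ is the quotient of the products of the positive differences in the third set and in the second set. The differences divisible by $p$ are the same in the two sets, except that the third has one more, equal to $p$. So this quotient is $p$ times a unit.

The third set arises from the second by increasing one element by $p-1$. Hence $\beta\supset\gamma$ and $|\beta|=|\gamma|+p-1$. By Pieri's rule, $\ve_{\beta'}$ is non-zero on $L_\gamma\ot V_1^{\ot(p-1)}$, so $L_\beta$ is a $\GL(V_1)$-direct summand of this module. Take the partial trace, over the last $p-1$ factors, of a projection onto $L_\beta$. The result is a $\GL(V_1)$-endomorphism of $L_\gamma$, hence a scalar. Taking the full trace shows that the scalar is $\pm\rk L_\beta/\rk L_\gamma$. Since $V_1$ is self-dual under $\Sp(V_1)$, it follows that $p\,\id_{L_\gamma}$ factors through $L_\beta\ot V_1^{\ot(p-1)}$ by $\Sp(V_1)$-maps.

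Put $h_1=|\alpha|+|\gamma|$. The primitive idempotents defining $L_\alpha$ and $L_\gamma$ give a $G_0$-equivariant projection of $T^{h_1}$ onto $L_\alpha\ot L_\gamma$. Let $x\in T^{2h_1}$ be the corresponding tensor. Then (1) holds.

The partitions $\alpha$ and $\gamma$ have at most $m-m'$ and $\ell-\ell'$ non-zero parts respectively. So the projection restricts to a non-zero idempotent on $(V'')^{\ot h_1}$. Hence the coordinate of $x$ at some basis tensor in $(V'')^{\ot2h_1}$ is a unit. This coordinate function is $G_0'$-invariant, which gives (2).
\end{proof}

\begin{lemma}\label{lem:delta}
Let $\delta=c_1^{\ot m\ell}\in C_{m\ell}$. There is a $G_0'$-invariant map $\psi_0:T^{2m\ell}\to\cO$ such that $(\id\ot\psi_0)(\widetilde\delta)=\omega$.
\end{lemma}
\begin{proof}
Let $U=V_0\ot V_1\subset T^2$. By \eqref{eq:pi}, the component of $\widetilde{c_1}$ in $\La\ot U$ is $\sum\theta_{ij}u_{ij}$ plus terms of higher degree, for a basis $(u_{ij})$ of $U$. So the component of $\widetilde\delta$ in $\La\ot U^{\ot m\ell}$ is $\pm\omega\ot u$, where $u$ is the alternating sum of the tensor products of the $u_{ij}$ in all orders. We need an invariant linear function taking the value $1$ on $u$.

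Decompose $U$ into pieces $Y=Y_0\ot Y_1$, where $Y_i$ is either $V_i'$ or a basis line of $V_i''$. The component of $u$ in $\bigotimes_YY^{\ot\rk Y}$ is $\pm\bigotimes_Yu_Y$, where $u_Y$ is the alternating tensor of $Y$.

Fix $Y$, and put $i=\rk Y_0$ and $j=\rk Y_1$. The vector $u_Y\in Y_0^{\ot ij}\ot Y_1^{\ot ij}$ is non-zero modulo $p$, and $\GL(Y_0)\times\GL(Y_1)$ acts on it by $\det^j\ot\det^i$. As $i+j\le p$, the $i\times j$ rectangle and its conjugate are $p$-cores. Their block idempotents split off the whole isotypic submodule of this character as an equivariant direct summand. So there is an equivariant map from $Y^{\ot ij}$ to this character which sends $u_Y$ to $1$.

The product of these characters over all $Y$ restricts on $G_0'$ to $\det(V_0')^\ell\det(V_1')^m=1$. So the product of the maps, with a suitable sign, defines $\psi_0$.
\end{proof}

\subsection{Infinitely many generators}

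\begin{theorem}\label{thm:infinite}
Let $k$ be a field of odd characteristic $p\le m+2n$, where $m,n\ge1$, and suppose that $p\ge5$ or $n=1$. There is an integer $h$ with the following property: for every $d>2h$, some element of $\Ker\kappa_k$ of degree $d$ is not a consequence of the relations of degree less than $d-2h$. In particular, $\Ker\kappa_k$ is not finitely generated as a tensor ideal.
\end{theorem}
\begin{proof}
Kernels and spans commute with extension of the field, so we may take $k=\Fp$. Put $h=m\ell+h_1$. For $d>2h$ let
\[
y=\delta\ot x\ot c_0^{\ot(d-h)}\in C_d .
\]
By Lemmas \ref{lem:x}(1) and \ref{lem:transfer}, there is $b\in B_{2d}^0$ with
\[
\kappa(b)=p\Tr(y).
\]
The reduction of $b$ lies in $\Ker\kappa_k$. Suppose that it is a consequence of the relations of degree less than $d-2h$. By Lemma \ref{lem:conseq}, we can write over $\cO$
\[
b=pb'+\sum_\nu(b_\nu\ot D_\nu)\sigma_\nu,
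\]
where the $\sigma_\nu$ are permutations, the $D_\nu$ are diagrams with more than $2h$ arcs, and each $\kappa(b_\nu)$ is divisible by $p$. The tensors $\kappa(b_\nu)/p$ are $G_0$-invariant. Apply $\kappa$ and divide by $p$. We find that $\Tr(y)$ is a sum of permutations of tensors
\begin{equation}\label{eq:terms}
y'\ot c^{\ot(2h+1)},\qquad y'\in C_{d-2h-1}.
\end{equation}
This includes the term $\kappa(b')$, because $d>2h$.

Let ${\rm pr}:V\to V'$ be the projection, and consider the $G_0'$-map
\[
\Phi=\psi_0\ot\psi_1\ot{\rm pr}^{\ot2(d-h)}:T^{2d}\longrightarrow(V')^{\ot2(d-h)}.
\]
In any permutation of \eqref{eq:terms}, at least one copy of $c$ avoids the first $2h$ positions. Its image under $\Phi$ is therefore a permutation of $y''\ot c'$, for some $G_0'$-invariant tensor $y''$. Let $\mu$ be the map of Lemma \ref{lem:mu} for $V'$. It follows that $\mu(\Phi(\Tr y))=0$.

On the other hand, $\psi_0$ turns the factor $\widetilde\delta$ of $\widetilde y$ into $\omega$, and $\omega$ annihilates the augmentation ideal of $\La$. So only the constant terms of the other factors of $\widetilde y$ contribute, and
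\[
\Phi(\Tr y)=\left(\textstyle\int\omega\right)\psi_1(x)\,(c_0')^{\ot(d-h)}=(c_0')^{\ot(d-h)}.
\]
By Lemma \ref{lem:mu}, $\mu$ does not vanish on this tensor. This contradiction proves the theorem.
\end{proof}

\begin{example}
Take $\OSp(1|2)$ and $p=3$. In characteristic zero all relations follow from those of degree $4$. In characteristic $3$ the sum of the $15$ diagrams on six points is already a relation. The pair $\alpha=\varnothing$, $\beta=(2)$ is admissible, and gives $\la=(2,1,1)$. So
\[
z=\sum_{w\in\Sym_4}\chi^{(2,1,1)}(w)\,D_w,
\]
and the four relations of Theorem \ref{thm:main} have degree at most $10$. In Lemma \ref{lem:x} we have $x=1$, so $h=2$. Thus for every $d>4$, any generating set of $\Ker\kappa$ contains an element whose degree lies between $d-4$ and $d$.
\end{example}

\begin{remark}
Suppose that $p=3$ and $n\ge2$, the case with $p\le m+2n$ excluded by \eqref{eq:range}. Theorem \ref{thm:main} applies without change. In Lemma \ref{lem:x} one may take $b_j=3(\ell-j)$, which keeps $(\alpha,\beta)$ admissible and $\beta\supset\gamma$. The quotient $\rk L_\beta/\rk L_\gamma$ is then $3^e$ times a unit, where $3^e$ is the exact power of $3$ dividing $3^{\ell-1}(\ell-1)!$. The proof of Theorem \ref{thm:infinite}, with division by $3^e$ in place of $p$, shows that $\Ker\kappa_R$ is not finitely generated for $R=\Z/3^e$. We have not been able to replace this ring by the field $\mathbb F_3$.
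\end{remark}

\begin{thebibliography}{CEKO}

\bibitem[BEO]{BEO} D. Benson, P. Etingof and V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023), 105--200.

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[BK]{BK} J. Brundan and J. Kujawa, \emph{A new proof of the Mullineux conjecture}, J. Algebraic Combin. 18 (2003), 13--39.

\bibitem[C]{C} K. Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. (N.S.) 24 (2018), 4659--4710.

\bibitem[CEKO]{CEKO} K. Coulembier, P. Etingof, A. Kleshchev and V. Ostrik, \emph{Super invariant theory in positive characteristic}, arXiv:2211.11933.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

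\bibitem[G]{G} K. Ganapathy, \emph{Ideal-theoretic non-noetherianity of polynomial functors in positive characteristic}, arXiv:2506.15134.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[LZ1]{LZ1} G. I. Lehrer and R. B. Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. 17 (2015), 2311--2351.

\bibitem[LZ2]{LZ2} G. I. Lehrer and R. B. Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic supergroup}, arXiv:1401.7395.

\bibitem[LZ3]{LZ3} G. I. Lehrer and R. B. Zhang, \emph{The second fundamental theorem of invariant theory for the orthosymplectic supergroup}, arXiv:1407.1058.

\bibitem[NSS]{NSS} R. Nagpal, S. V Sam and A. Snowden, \emph{Noetherianity of some degree two twisted commutative algebras}, arXiv:1501.06925.

\bibitem[Z]{Z} Y. Zhang, \emph{On the second fundamental theorem of invariant theory for the orthosymplectic supergroup}, J. Algebra 501 (2018), 394--434.

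\end{thebibliography}

\end{document}
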